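\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\def\cc{\mathbb C}
\def\CB{\mathcal B}
\def\CC{\mathcal C}
\def\CI{\mathcal I}
\def\bV{\mathbf V}
\def\bi{\mathbf i}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\la{\lambda}
\def\ve{\varepsilon}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[The exact range of the Master Theorem]{The exact range of the MacMahon Master Theorem for homogeneous algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the Etingof--Pak Master Theorem to all algebras with relations of degree~$k$, with a remainder term, and determine when the remainder vanishes. For $k=2$ it vanishes exactly for Koszul algebras. For every $k\ge3$ it vanishes on a class strictly larger than that of $k$-Koszul algebras. We also construct $k$-Koszul algebras which are not distributive.
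\end{abstract}

\maketitle

\section*{Introduction}

The MacMahon Master Theorem~\cite{MM} says that the generating function for the traces of a matrix on the symmetric powers is the reciprocal of a determinant. It has a partially commutative version~\cite{CF}, a quantum version~\cite{GLZ}, and further non-commutative versions~\cite{KP}. Hai and Lorenz~\cite{HL} showed that every quadratic Koszul algebra carries an identity of this kind. Etingof and Pak~\cite{EP} found the first non-quadratic one, for Berger's antisymmetrizer algebras~$\CB_{m,k}$ and complex matrices. The most general result known to us is due to Hai, Kriegk and Lorenz~\cite{HKL}. It covers every $k$-Koszul algebra (or superalgebra) and allows the entries of the matrix not to commute.

In all of these results the underlying algebra is Koszul or $k$-Koszul, and one may ask whether this is the true range of the identity. The identity matrix alone cannot decide the question. It gives a relation between Hilbert series, and Positselski~\cite{P} and Roos~\cite{R} found non-Koszul quadratic algebras which satisfy that relation.

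In this paper we settle the question for every~$k$. We first prove a Master Theorem with a remainder, valid for an arbitrary algebra with relations of degree~$k$, and obtain a necessary and sufficient condition for the remainder to vanish. We then compare this condition with Koszulity. For $k=2$ they are equivalent, so the theorem of Hai and Lorenz has a converse. For $k\ge3$ our condition is strictly weaker, so the Master Theorem holds for algebras not covered by~\cite{EP,HKL}. The same method shows that $k$-Koszul algebras need not be distributive when $k\ge 3$, a problem left open by Kriegk and Van den Bergh~\cite{KV}.

The results are stated in Section~\ref{s:main}. Section~\ref{s:comb} restates the relevant conditions in terms of bases and paths in a graph. This is applied in Sections~\ref{s:first} and~\ref{s:second} to the two examples for $k\ge3$. The general statements are proved in Section~\ref{s:proofs}, and Section~\ref{s:final} contains remarks and open problems.

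Let us indicate the idea. The earlier algebraic proofs take the trace of a matrix on an exact complex. We split that complex according to the indecomposable summands of the collection of subspaces which defines it. Non-commutative matrices distinguish these summands, so homology can cancel only within a single summand. For $k=2$ we classify the summands in the first degree where homology appears, and find that no cancellation is possible. For $k\ge 3$ we glue two homology classes of opposite parity into one summand.

\section{Main results}\label{s:main}

Fix $k\ge2$, a complex vector space $V$ with basis $x_1,\ldots,x_m$, and a subspace $R\subset V^{\otimes k}$. Let $\CB=T(V)/(R)=\bigoplus_n\CB_n$. The space $V^{\otimes n}$ contains the subspaces
$$R_j\,=\,V^{\otimes (j-1)}\otimes R\otimes V^{\otimes (n-k-j+1)},\qquad 1\le j\le n-k+1.$$
Let $J_n$ be their intersection, with $J_n=V^{\otimes n}$ for $n<k$. Let $Z_n$ be the algebra of linear operators on $V^{\otimes n}$ which preserve every~$R_j$. Both $\CB_n$ and $J_n$ are $Z_n$-modules.

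Let $A=(a_{ij})_{m\times m}$ have entries in an associative unital $\cc$-algebra~$\CC$. We call $A$ a \emph{$\CB$-matrix} if the elements $y_i=\sum_j a_{ij}\otimes x_j$ of $\CC\otimes\CB$ satisfy the relations of~$\CB$. The map
$$A^{\otimes n}:\ x_{i_1}\cdots x_{i_n}\,\mapsto\,\sum_{j_1,\ldots,j_n}a_{i_1j_1}\cdots a_{i_nj_n}\otimes x_{j_1}\cdots x_{j_n}$$
then sends each $R_j$ into $\CC\otimes R_j$, so it is an element of $\CC\otimes Z_n$. Hence it has a trace $\Tr(A|U)\in\CC$ on every finite-dimensional $Z_n$-module~$U$. The \emph{universal} $\CB$-matrix is the one whose entries generate $\CC$ subject only to the condition of being a $\CB$-matrix. This $\CC$ is Manin's bialgebra of~$\CB$.

Put $\nu(2i)=ki$ and $\nu(2i+1)=ki+1$, and define
$$G_A(t)=\sum_{n\ge0}\Tr(A|\CB_n)\,t^n,\qquad
D_A(t)=\sum_{i\ge0}(-1)^i\,\Tr(A|J_{\nu(i)})\,t^{\nu(i)}.$$
In a monomial basis of $\CB$, the trace $\Tr(A|\CB_n)$ is the sum of the coefficients $G(\bi)$ of the basis monomials $x_{i_1}\cdots x_{i_n}$ in the corresponding products $y_{i_1}\cdots y_{i_n}$. We say that $\CB$ satisfies the \emph{master identity} if
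\begin{equation}\label{e:master}
D_A(t)\cdot G_A(t)\,=\,1\qquad\text{for every $\CB$-matrix $A$.}
\end{equation}
Both series have constant term~1, so the order of the factors is immaterial. The known result is as follows; the definition of $k$-Koszul is recalled below.

\begin{thm}[\cite{HL,EP,HKL}]\label{t:known}
Every $k$-Koszul algebra satisfies the master identity.
\end{thm}

For instance, $R=\wedge^kV$ gives the $k$-Koszul algebra $\CB_{m,k}$ of~\cite{B}. Here $J_{\nu(i)}=\wedge^{\nu(i)}V$, and every matrix with commuting entries is a $\CB$-matrix. Applying~\eqref{e:master} to $\operatorname{diag}(t_1,\ldots,t_m)A$, with $A$ complex, gives the main theorem of~\cite{EP}. The case $k=2$ is MacMahon's.

\smallskip

We now drop all assumptions on~$\CB$. A \emph{configuration of length~$n$} is a tuple $M=(W;R_1,\ldots,R_r)$, where $W$ is a finite-dimensional space, the $R_j$ are subspaces, and $r=\max(n-k+1,0)$. Morphisms are linear maps which send each $R_j$ into the subspace with the same index. For $0\le a\le n$ let
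$$X_a=\bigcap_{j\le a-k+1}R_j,\qquad Y_a=\sum_{j>a}R_j,\qquad K_a(M)=X_a/(X_a\cap Y_a),$$
where an empty intersection is~$W$. Put $K_a(M)=0$ for $a>n$. Since $X_a\subset Y_{a-k}$, the identity map of $W$ induces a complex
$$K(M):\quad\cdots\to K_{2k}(M)\to K_{k+1}(M)\to K_k(M)\to K_1(M)\to K_0(M)\to0.$$
Its Euler characteristic is denoted by $\chi(M)=\sum_i(-1)^i\dim K_{\nu(i)}(M)$.

The basic example is $\bV_n=(V^{\otimes n};R_1,\ldots,R_r)$. In this case $K_a(\bV_n)=J_a\otimes\CB_{n-a}$, and $K(\bV_n)$ is the degree~$n$ part of the Koszul complex of~$\CB$. Following Berger~\cite{B}, the algebra is \emph{$k$-Koszul} if $K(\bV_n)$ is exact for all $n\ge1$. For $k=2$ this is the usual Koszul property.

By the Krull--Schmidt theorem,
$$\bV_n\,\cong\,\bigoplus_{M\in\CI_n}U_M\otimes M,$$
where $\CI_n$ is a uniquely determined finite set of non-isomorphic indecomposable configurations, and the $U_M\ne0$ are multiplicity spaces. Each algebra $\End(M)$ is local with residue field~$\cc$. Reducing the diagonal block of $f\in Z_n$ in $\End(U_M)\otimes\End(M)$ modulo the radical of $\End(M)$ makes $U_M$ a $Z_n$-module.

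\begin{thm}\label{t:main}
Let $\CB$ be any algebra with relations of degree $k\ge2$. For every $\CB$-matrix~$A$,
\begin{equation}\label{e:main}
D_A(t)\cdot G_A(t)\,=\,1+\sum_{n\ge1}\,t^n\sum_{M\in\CI_n}\chi(M)\,\Tr(A|U_M).
\end{equation}
For the universal matrix the traces $\Tr(A|U_M)$ are linearly independent. Hence $\CB$ satisfies the master identity if and only if $\chi(M)=0$ for all $n\ge1$ and all $M\in\CI_n$.
\end{thm}

A direct summand of an exact complex is exact, so Theorem~\ref{t:main} contains Theorem~\ref{t:known}. The next two theorems determine for which $k$ it reaches further.

\begin{thm}\label{t:quad}
A quadratic algebra satisfies the master identity if and only if it is Koszul. More precisely, let $n\ge1$ be the smallest degree in which $K(\bV_n)$ is not exact, and let $H_a$ be the homology of this complex at~$K_a$. Then the nonzero $H_a$ are pairwise non-isomorphic simple $Z_n$-modules, and
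$$D_A(t)\cdot G_A(t)\,=\,1+t^n\sum_a(-1)^a\Tr(A|H_a)+O(t^{n+1}).$$
For the universal matrix the coefficient of $t^n$ is nonzero.
\end{thm}

A configuration is \emph{distributive} if $W$ has an \emph{adapted basis}, that is, a basis such that each $R_j$ is spanned by a subset of it. This holds if and only if the $R_j$ generate a distributive lattice~\cite[Ch.~1, Prop.~7.1]{PP}. The algebra $\CB$ is \emph{distributive} if every $\bV_n$ is.

\begin{thm}\label{t:higher}
Let $k\ge3$.

{\rm(i)} For every $g\ge4$ there is an algebra with relations of degree~$k$ which satisfies the master identity and is not $k$-Koszul. Its Koszul complex is exact in degrees $1,\ldots,gk$, but not in degree $gk+1$.

{\rm(ii)} There is a $k$-Koszul algebra which is not distributive.
\end{thm}

Quadratic Koszul algebras are distributive, by Backelin's theorem (see~\cite[Ch.~2, Thm.~4.1]{PP}). Thus the inclusions
$$\{\text{distributive and $k$-Koszul}\}\ \subset\ \{\text{$k$-Koszul}\}\ \subset\ \{\text{satisfying the master identity}\}$$
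are both equalities for $k=2$, and are both strict for every $k\ge3$.

\section{Combinatorial reformulation}\label{s:comb}

For distributive configurations, exactness is a property of sets of integers. The \emph{support} of a vector of an adapted basis is the set of all $j$ such that it lies in~$R_j$. A set $S$ has a \emph{hole} if there are $i<j<l$ with $l-i<k$, $\,i,l\in S$ and $j\notin S$. We call a sequence of subspaces \emph{regular} if it has an adapted basis in which no support has a hole. By the Krull--Schmidt theorem, direct summands of distributive (regular) configurations are distributive (regular).

\begin{lem}\label{l:one}
Let $M$ be a configuration of length $n\ge1$.

{\rm(i)} If $M$ is one-dimensional, then $K(M)$ is exact if and only if $\chi(M)=0$.

{\rm(ii)} If $M$ is regular, then $K(M)$ is exact.
\end{lem}

Part (ii) is Berger's criterion~\cite{B} in the present language. Part (i) and Theorem~\ref{t:main} give at once the following converse to Theorem~\ref{t:known}, valid for all~$k$.

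\begin{cor}\label{c:dist}
A distributive algebra satisfies the master identity if and only if it is $k$-Koszul.
\end{cor}

Our examples come from graphs. Let $\Gamma$ be a finite directed graph with vertices on levels $0,\ldots,n$, where $n>k$. Every edge goes from some level $i-1$ to level~$i$, and is then said to be at \emph{site}~$i$. Assume that level~0 consists of one vertex (the source), that level~$n$ consists of one vertex (the sink), and that every vertex lies on a path from the source to the sink. \emph{Window}~$j$ consists of the sites $j,\ldots,j+k-1$.

Take the edges of $\Gamma$ as a basis of~$V$. Let $R$ be spanned by a set of relations, each of which is a linear combination of paths of length~$k$ with the same endpoints. No relations are imposed on words which are not paths. The paths from the source to the sink span a configuration $M_\Gamma$ of length~$n$. Its subspace $R_j$ is spanned by the relations in window~$j$, extended in all possible ways to the source and the sink.

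\begin{prop}\label{p:graph}
The configuration $M_\Gamma=(W;R_1,\ldots,R_r)$ is a direct summand of~$\bV_n$. Suppose that the sequences $R_1,\ldots,R_{r-1}$ and $R_2,\ldots,R_r$ are regular. Then{\rm:}

{\rm(i)} the complex $K(\bV_\ell)$ is exact for $1\le\ell<n${\rm;}

{\rm(ii)} if $K(M_\Gamma)$ is exact, then $\CB$ is $k$-Koszul{\rm;}

{\rm(iii)} if $M_\Gamma$ is indecomposable and $\chi(M_\Gamma)=0$, then $\CB$ satisfies the master identity.
\end{prop}

The lemma and the proposition are proved in Section~\ref{s:proofs}.

\section{First example}\label{s:first}

Here we prove Theorem~\ref{t:higher}(ii). Let $k\ge3$ and $n=2k+2$, so that $r=k+3$. The graph has vertices $(i,0)$ for $0\le i\le k+2$ and $(i,1)$ for $k\le i\le n$, where $i$ is the level. It has all possible edges $(i-1,c)\to(i,c)$, and four crossing edges $(i-1,0)\to(i,1)$, at the sites $i=k,\ldots,k+3$. For each pair of vertices which are $k$ levels apart, we impose the relation that the sum of all paths between them is zero. We make two exceptions, namely the pairs $\{(0,0),(k,1)\}$ and $\{(k+2,0),(n,1)\}$. For $k=3$ this gives 14 generators and 10 cubic relations.

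There are four paths $p_1,\ldots,p_4$ from the source to the sink, with $p_i$ crossing at site $k+i-1$. Put $y=p_1+p_2+p_3+p_4$. Then $R_j=\<y\>$ for $4\le j\le k$, and
\begin{align*}
R_1&=\<p_2,\,p_3,\,p_4\>,& R_{k+3}&=\<p_1,\,p_2,\,p_3\>,\\
R_2&=\<p_1+p_2,\,p_3,\,p_4\>,& R_{k+2}&=\<p_1,\,p_2,\,p_3+p_4\>,\\
R_3&=\<p_1+p_2+p_3,\,p_4\>,& R_{k+1}&=\<p_1,\,p_2+p_3+p_4\>.
\end{align*}
The basis $y$, $\,p_2+p_3+p_4$, $\,p_3+p_4$, $\,p_4$ is adapted to $R_1,\ldots,R_{k+2}$. The supports are
$$\{2,3,\ldots,k+2\},\qquad\{1,k+1,k+2\},\qquad\{1,2,k+2\},\qquad\{1,2,3\},$$
and they have no holes. The symmetry $p_i\leftrightarrow p_{5-i}$ shows that $R_2,\ldots,R_{k+3}$ is regular as well.

We have $Y_{k+1}=R_{k+2}+R_{k+3}=W$, so $K_a(M_\Gamma)=0$ for $a\le k+1$. We also have $X_{2k}\subset R_1\cap R_3\cap R_{k+1}=0$, so $K_a(M_\Gamma)=0$ for $a\ge2k$. Thus $K(M_\Gamma)$ is the zero complex, and $\CB$ is $k$-Koszul by Proposition~\ref{p:graph}(ii).

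On the other hand, the line $R_3\cap R_{k+1}=\<y\>$ lies in $R_1+R_{k+3}=W$, and it meets both $R_1$ and $R_{k+3}$ in zero. So $M_\Gamma$ is not distributive, and neither is~$\bV_n$. \qed

\section{Second example}\label{s:second}

Here we prove Theorem~\ref{t:higher}(i). We first describe an indecomposable configuration with $\chi=0$ whose complex is not exact, and then realize it by a graph.

Let $k\ge3$, $g\ge4$, $h=2g$ and $n=gk+1$, so that $r=(g-1)k+2$. Put
$$(\tau_1,\tau_2,\ldots,\tau_h)\,=\,(1,\ 2,\ k+1,\ k+2,\ 2k+1,\ 2k+2,\ \ldots,\ r-1,\ r).$$
Thus $\tau_{a+2}=\tau_a+k$, and $\tau_{a+1}-\tau_a$ equals $1$ for odd~$a$ and $k-1$ for even~$a$. Let
$$S\,=\,\{1,\ldots,r\}\smallsetminus\{\tau_2,\tau_4,\tau_6\}.$$
This set contains $1$, $3$, $2k$ and $r$, and it omits no two consecutive integers between $1$ and~$r$.

Let $E$ be the space spanned by $e_1,\ldots,e_h$ with the single relation $e_1+\ldots+e_h=0$. Any $h-1$ of these vectors form a basis. In $W'=\wedge^2E$ define
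$$R'_{\tau_a}=e_a\wedge E,\qquad R'_j=\<e_a\wedge e_{a+1}\>\quad\text{for}\ \ \tau_a<j<\tau_{a+1}.$$
The second case occurs only for even~$a$. Put $s_p=e_1+\ldots+e_p$ and $w=s_3\wedge s_4$. Let $W$ be obtained from $W'$ by adjoining vectors $\ve_j$, $j\in S$, subject to the single relation
\begin{equation}\label{e:glue}
\sum_{j\in S}\ve_j\,=\,w.
\end{equation}
Put $R_j=R'_j+\<\ve_j\>$ for $j\in S$, and $R_j=R'_j$ otherwise. This defines $M=(W;R_1,\ldots,R_r)$. The vectors $\ve_j$ indexed by any proper subset of $S$ are linearly independent modulo~$W'$. Therefore
\begin{equation}\label{e:lines}
R_j\cap W'=R'_j,\qquad R_{\tau_a}\cap R_{\tau_b}=\<e_a\wedge e_b\>\quad\text{for}\ \ a\ne b.
\end{equation}

\smallskip\noindent\emph{Regularity.} The vectors $e_a\wedge e_b$ with $a<b<h$, together with the $\ve_j$ for $j\ne r$, form a basis adapted to $R_1,\ldots,R_{r-1}$. The support of $\ve_j$ is $\{j\}$. The support of $e_a\wedge e_{a+1}$ is the interval $[\tau_a,\tau_{a+1}]$. For $b\ge a+2$ the support of $e_a\wedge e_b$ is $\{\tau_a,\tau_b\}$, and $\tau_b-\tau_a\ge k$. None of these sets has a hole. In the same way $R_2,\ldots,R_r$ is regular, with the basis consisting of $e_a\wedge e_b$ for $1<a<b$ and $\ve_j$ for $j\ne1$.

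\smallskip\noindent\emph{The complex.} The last basis shows that $Y_1=W$ and that $Y_k\supset W'$. Hence $K_0=K_1=0$, and $K_k$ is spanned by the class of~$\ve_1$. This class is nonzero, since the sum $Y_k$ involves neither $\ve_1$ nor~$\ve_3$. Next, $X_{k+1}=\<e_1\wedge e_2\>$ by~\eqref{e:lines}, while
$$Y_{k+1}\cap W'\,=\,\sum_{j\ge k+2}R'_j\,=\,\sum_{a\ge4}e_a\wedge E$$
does not contain $e_1\wedge e_2$. So $K_{k+1}$ is one-dimensional. Finally, $X_{2k}\subset R_1\cap R_2\cap R_{k+1}=0$. The map $K_{k+1}\to K_k$ is zero, because $e_1\wedge e_2\in W'\subset Y_k$. We conclude that $\chi(M)=0$ and that $K(M)$ is not exact.

\smallskip\noindent\emph{Indecomposability.} We claim first that
\begin{equation}\label{e:notin}
w\,\notin\,\sum_{j\in S}R'_j\,.
\end{equation}
Define $\varphi,\psi\in E^*$ by $\varphi(e_2)=\psi(e_4)=1$ and $\varphi(e_4)=\psi(e_6)=-1$, with value zero on the other~$e_a$. The form $\varphi\wedge\psi$ vanishes on $e_a\wedge E$ for $a\notin\{2,4,6\}$. Each $R'_j$ with $j\in S$ lies in one of these spaces. Since $(\varphi\wedge\psi)(w)=1$, we obtain~\eqref{e:notin}.

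Now let $f\in\End(M)$. By~\eqref{e:lines}, we have $f(e_a\wedge e_b)=\la_{ab}\,e_a\wedge e_b$ with $\la_{ab}=\la_{ba}$. For fixed~$a$, the only linear relation among the vectors $e_a\wedge e_b$, $b\ne a$, is that their sum is zero. So $\la_{ab}$ does not depend on~$b$, and $f$ acts on $W'$ as a scalar~$\la$. Write $f(\ve_j)=\mu_j\ve_j+\rho_j$ with $\rho_j\in R'_j$, and apply $f$ to~\eqref{e:glue}. Modulo $W'$ we find that all $\mu_j$ have the same value~$\mu$. Then $(\la-\mu)w=\sum_{j\in S}\rho_j$, so $\la=\mu$ by~\eqref{e:notin}. Thus $(f-\la)^2=0$. In particular, the only idempotents in $\End(M)$ are $0$ and~$1$.

\smallskip\noindent\emph{The graph.} For $j\in S$, let $j^-$ and $j^+$ be the previous and the next element of~$S$. Take vertices $(i,c)$ with level $0\le i\le n$ and \emph{state} $c\in\{0,1,2\}$. Take all edges $(i-1,c)\to(i,c)$, and the following \emph{special} edges:
$$\begin{array}{llll}
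\al_p&\text{from state 0 to state 1,}&\text{at site }\tau_p+k-1,&1\le p\le h-2;\\[2pt]
\be_q&\text{from state 1 to state 2,}&\text{at site }\tau_{q+1},&2\le q\le h-1;\\[2pt]
\ga_j&\text{from state 0 to state 2,}&\text{at site }j^+,&j\in S\smallsetminus\{r\}.
\end{array}$$
Let $\Gamma$ be the union of all paths from $(0,0)$ to $(n,2)$. Such a path uses either one edge~$\ga_j$, or a pair $\al_p,\be_q$. A pair occurs if and only if $\tau_p+k\le\tau_{q+1}$, that is, $p<q$. We identify these paths with a basis of $W$ as follows:
$$\al_p\be_q\,\mapsto\,s_p\wedge s_q,\qquad
\ga_j\,\mapsto\sum_{i\in S,\ i\le j}\ve_i\ \ \ (j<2k),\qquad
\ga_j\,\mapsto\,-w+\sum_{i\in S,\ i\le j}\ve_i\ \ \ (j\ge2k).$$

Here and below, a path in a given range of sites is written as the list of its special edges, which determines it when the list is nonempty. The relations are
$$\begin{array}{ll}
\al_a-\al_{a-1}&\text{in window }\tau_a,\ \ 1\le a\le h-2;\\[2pt]
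\be_a-\be_{a-1}&\text{in window }\tau_a,\ \ 3\le a\le h;\\[2pt]
\al_{a-1}\be_a&\text{in window }\tau_a,\ \ 2\le a\le h-1;\\[2pt]
\al_a\be_{a+1}-\al_{a-1}\be_{a+1}+\al_{a-1}\be_a&\text{in each window $j$ with }\tau_a<j<\tau_{a+1};\\[2pt]
\ga_j-\ga_{j^-}+\delta_{j,2k}\,\al_3\be_4&\text{in each window }j\in S.
\end{array}$$
The undefined terms $\al_0$, $\be_h$, $\ga_r$ and $\ga_{1^-}$ are omitted.

Every special edge in this list lies in the stated window. In the first three lines this follows from $1\le\tau_{a+1}-\tau_a\le k-1$. In the fourth line the edges are at the sites $\tau_{a+1}-1$, $\tau_{a+1}$ and $\tau_{a+1}+1=\tau_a+k$. In the last line we use $j^+\le j+2\le j+k-1$, and the fact that $\al_3$ and $\be_4$ are at the sites $2k$ and $2k+1$.

Now extend the relations to the source and the sink. The first three lines give, respectively,
$$e_a\wedge s_q\ \ (q>a),\qquad s_p\wedge e_a\ \ (p\le a-2),\qquad s_{a-1}\wedge e_a\,.$$
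Together these vectors span $e_a\wedge E$. The relations in the last two lines go from state~0 to state~2, so each of them has a unique extension. They give $e_a\wedge e_{a+1}$ and $\ve_j$, respectively. Hence $M_\Gamma\cong M$.

By Proposition~\ref{p:graph}, the algebra $\CB$ satisfies the master identity, and $K(\bV_\ell)$ is exact for $1\le\ell\le gk$. The complex $K(\bV_{gk+1})$ is not exact, since $K(M)$ is a direct summand of it. \qed

\section{Proof of results}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t:main}]
We begin as in~\cite{HL,HKL}. Since $A^{\otimes n}=A^{\otimes a}\otimes A^{\otimes(n-a)}$, the trace of $A$ on $K_a(\bV_n)=J_a\otimes\CB_{n-a}$ equals $\Tr(A|J_a)\Tr(A|\CB_{n-a})$. So the coefficient of $t^n$ in $D_AG_A$ is
$$\sum_i(-1)^i\,\Tr\bigl(A|K_{\nu(i)}(\bV_n)\bigr).$$

Let $f\in Z_n$, and write it as a block matrix with respect to a decomposition of $\bV_n$ into indecomposables. The functor $K_a$ is additive, so only the diagonal blocks contribute to the trace of $f$ on $K_a(\bV_n)$. A diagonal block belonging to a copy of $M$ is a scalar $\la$ plus a nilpotent endomorphism, and it contributes $\la\dim K_a(M)$. The sum of these scalars over all copies of $M$ is $\Tr(f|U_M)$. Therefore
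$$\sum_i(-1)^i\,\Tr\bigl(f|K_{\nu(i)}(\bV_n)\bigr)\,=\,\sum_{M\in\CI_n}\chi(M)\,\Tr(f|U_M).$$
Both sides are linear in~$f$, so the equality extends to $A^{\otimes n}\in\CC\otimes Z_n$. This proves~\eqref{e:main}.

Now let $A$ be universal. The algebra $\CC$ is graded, and its component $\CC_n$ is dual to~$Z_n$, as observed in~\cite[\S4]{KV}. Indeed, the words $a_{i_1j_1}\cdots a_{i_nj_n}$ in the free algebra are identified with the matrix coefficients of operators on $V^{\otimes n}$. The degree~$n$ part of the ideal of relations is then spanned by the functionals $f\mapsto\varphi(fv)$ with $v\in R_j$ and $\varphi\in R_j^\perp$, and the common kernel of these functionals is~$Z_n$. Under this duality, $\Tr(A|U_M)$ is the functional $f\mapsto\Tr(f|U_M)$. On the projection onto one copy of $M'\in\CI_n$, it takes the value $1$ if $M'=M$ and $0$ otherwise. This proves the linear independence, and with it the last assertion.
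\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:one}]
Let $M$ be one-dimensional with support~$S$. For $0\le a\le n$, we have $K_a\ne0$ if and only if $[1,a-k+1]\subset S\subset[1,a]$. These $a$ form an interval of at most $k$ integers. So $K(M)$ has at most two nonzero terms. If there are two, they are adjacent and the map between them is an isomorphism. This proves~(i).

For (ii) we may assume that $M$ is one-dimensional and that $S$ has no holes. If $S=\varnothing$, the interval contains $0$ and~$1$. If $S=[1,b]$ with $b\ge1$, the interval is $[b,b+k-1]$. In both cases there are two nonzero terms. If $S\ne\varnothing$ and $1\notin S$, the interval lies in $[2,k-1]$, which contains no value of~$\nu$. In the remaining case $S$ has a maximal initial segment $[1,b]$ and a further element. That element is at least $b+k$, so the interval is empty.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:graph}]
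Let $M'$ and $M''$ be configurations of lengths $n',n''\ge1$. Their \emph{concatenation} $M'*M''$ has length $n'+n''$ and space $W'\otimes W''$. Its subspaces are $R'_j\otimes W''$ for $j\le n'-k+1$, $\,W'\otimes R''_{j-n'}$ for $j>n'$, and zero for the windows which contain both sites $n'$ and $n'+1$.

Let $a$ be a value of~$\nu$. If $a\le n'$, then $K_a(M'*M'')=K_a(M')\otimes K_0(M'')$. If $n'<a\le n'+n''$, then $a\ge k$, and one of the zero subspaces occurs in the intersection~$X_a$. Therefore
\begin{equation}\label{e:concat}
K(M'*M'')\,=\,K(M')\otimes K_0(M'').
\end{equation}
We also have $\End(M'*M'')=\End(M')\otimes\End(M'')$. A tensor product of finite-dimensional local $\cc$-algebras is local, so a concatenation of indecomposables is indecomposable.

Let $M(u,v)$ be the configuration spanned by the paths from $u$ to~$v$, where $u\neq v$. Cut a word in the edges wherever two consecutive edges fail to form a path, and record the endpoints $(u_1,v_1),\ldots,(u_c,v_c)$ of the pieces. Each $R_j\subset V^{\otimes\ell}$ is spanned by products of a word, a relation and a word, and all words occurring in such a product have the same record. Hence $\bV_\ell$ is a direct sum of concatenations $M(u_1,v_1)*\cdots*M(u_c,v_c)$. In particular, $M_\Gamma$ is a direct summand of~$\bV_n$.

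Suppose that $u$ is not the source or $v$ is not the sink. In $M_\Gamma$, keep only the subspaces $R_j$ whose windows lie between the levels of $u$ and~$v$. These have consecutive indices and exclude $R_1$ or~$R_r$, so they form a regular sequence. Sorting the paths by their parts outside these levels shows that $M(u,v)$ is a direct summand of this sequence. So $M(u,v)$ is regular, and its complex is exact by Lemma~\ref{l:one}.

By~\eqref{e:concat}, every summand whose first factor is not $M_\Gamma$ has an exact complex. This gives~(i). If $K(M_\Gamma)$ is exact, then so are the complexes of the other summands, which gives~(ii). Under the assumptions of~(iii), the other summands split into copies of $M_\Gamma$ and configurations $M_\Gamma*M''$ with $M''$ indecomposable. These are indecomposable, and they have $\chi=0$ by~\eqref{e:concat}. Now (iii) follows from Theorem~\ref{t:main}.
\end{proof}

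For the rest of this section let $k=2$, so that a configuration with $r$ subspaces has length $r+1$. Call it \emph{almost distributive} if any $r-1$ of its subspaces form a distributive configuration. We use the following criterion~\cite[Ch.~1, Prop.~7.2]{PP}:
\begin{equation}\label{e:PP}
\text{an almost distributive $M$ is distributive if and only if $K(M)$ is exact.}
\end{equation}
Let $E=\cc^r/\<e_1+\ldots+e_r\>$. For $1\le p\le r-2$ define
$$L_p\,=\,\bigl(\wedge^pE;\ e_1\wedge(\wedge^{p-1}E),\,\ldots,\,e_r\wedge(\wedge^{p-1}E)\bigr).$$
For $I\subset\{1,\ldots,r\}$, write $e_I$ for the ordered wedge product of the $e_i$, $i\in I$, and put $R_I=\bigcap_{i\in I}R_i$.

\begin{lem}\label{l:L}
{\rm(i)} $\End(L_p)=\cc$.

{\rm(ii)} The dual configuration $L_p^*$, formed by the annihilators of the subspaces, is isomorphic to $L_{r-1-p}$.

{\rm(iii)} The space $K_a(L_p)$ is one-dimensional for $a=p+1$, and is zero otherwise.
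\end{lem}

\begin{proof}
(i) For $|I|=p$, the vector $e_I$ spans the line~$R_I$. So an endomorphism multiplies it by a scalar~$\la_I$. For $|I'|=p-1$, the only linear relation among the vectors $e_j\wedge e_{I'}$, $j\notin I'$, is that their sum is zero. Hence $\la_I$ is unchanged when one element of $I$ is replaced by another, and all $\la_I$ are equal.

(ii) Use the perfect pairing $\wedge^pE\times\wedge^{r-1-p}E\to\wedge^{r-1}E$. The multiples of $e_j$ in the two spaces are the annihilators of each other.

(iii) For $1\le a\le r$ we have $W/Y_a=\wedge^pE_a$, where $E_a=E/\<e_{a+1},\ldots,e_r\>$ has basis $e_1,\ldots,e_{a-1}$. This space is zero for $p>a-1$, while $X_a=0$ for $p<a-1$. For $p=a-1$, the vector $e_1\wedge\cdots\wedge e_p$ spans both $X_a$ and~$W/Y_a$. Finally, $K_0$ is a quotient of $K_1=0$, and $X_{r+1}\subset X_r=0$.
\end{proof}

\begin{lem}\label{l:lift}
Let $M$ be almost distributive, and let $\{1,\ldots,r\}=P\sqcup Q$ with $1\le p=|P|\le r-2$. For every $y\in R_P\cap\sum_{j\in Q}R_j$ there is a morphism $L_p\to M$ which sends $e_P$ to~$y$.
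\end{lem}

\begin{proof}
Consider the following subspaces of $W\otimes\wedge(\cc^r)$:
$$\Omega^{a,b}\,=\bigoplus_{|I\cap P|=a,\ |I\cap Q|=b}R_I\otimes e_I\,.$$
Let $\partial_P$ and $\partial_Q$ be the contractions with $\sum_{j\in P}e_j^*$ and $\sum_{j\in Q}e_j^*$. They square to zero, anticommute, and lower $a$ and $b$ by one, respectively.

For $a<p$, the complex $(\Omega^{a,\bullet},\partial_Q)$ is a direct sum of complexes indexed by the $a$-element subsets $I'\subset P$. The summand of $I'$ involves only the subspaces with indices in $I'\cup Q$, and these have an adapted basis. A basis vector in $R_{I'}$ contributes the augmented chain complex of the simplex on the part of its support lying in~$Q$. So the summand is exact in degrees $b\ge1$, and its boundaries in degree $b=0$ form the space $R_{I'}\cap\sum_{j\in Q}R_j$.

Put $z_0=y\otimes e_P\in\Omega^{p,0}$. The components of $\partial_Pz_0$ are $\pm y$, so $\partial_Pz_0=-\partial_Qz_1$ for some $z_1\in\Omega^{p-1,1}$. Suppose that $1\le b<p$ and that $z_b\in\Omega^{p-b,b}$ satisfies $\partial_Pz_{b-1}=-\partial_Qz_b$. Then $\partial_Q\partial_Pz_b=\partial_P^2z_{b-1}=0$, so $\partial_Pz_b=-\partial_Qz_{b+1}$ for some $z_{b+1}\in\Omega^{p-b-1,b+1}$. The sum $z=z_0+\ldots+z_p$ satisfies $(\partial_P+\partial_Q)z=0$.

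Write $z=\sum_{|I|=p}y_I\otimes e_I$, so that $y_I\in R_I$ and $y_P=y$. The last equation says that the map $e_I\mapsto y_I$ vanishes on all multiples of $e_1+\ldots+e_r$ in $\wedge^p\cc^r$. It therefore descends to $\wedge^pE$, and gives the required morphism.
\end{proof}

\begin{lem}\label{l:class}
Every almost distributive configuration is a direct sum of a distributive configuration and copies of $L_1,\ldots,L_{r-2}$.
\end{lem}

\begin{proof}
Direct summands of $M$ are almost distributive. By~\eqref{e:PP} and induction on the dimension, it suffices to split off some $L_p$ when $K(M)$ is not exact.

The map $K_1\to K_0$ is onto. For $0\le p\le r$, the homology at $K_{p+1}$ is
$$(X_{p+1}\cap Y_p)\,/\,(X_{p+2}+X_{p+1}\cap Y_{p+1}),$$
where $X_{r+2}=0$. This quotient is zero for $p=0$, $p=r-1$ and $p=r$. So it is nonzero for some $1\le p\le r-2$. By the modular law, there is $y\in X_{p+1}\cap Y_p$ which does not lie in $X_{p+2}+Y_{p+1}$. Choose $\psi\in W^*$ which vanishes on $X_{p+2}+Y_{p+1}$ and has $\psi(y)=1$. Explicitly,
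$$y\,\in\,\bigcap_{j\le p}R_j\ \cap\ \sum_{j>p}R_j\,,\qquad
\psi\,\in\bigcap_{j>p+1}R_j^\perp\ \cap\sum_{j\le p+1}R_j^\perp\,.$$

Lemma~\ref{l:lift} gives a morphism $\xi:L_p\to M$ whose image contains~$y$. The dual configuration $M^*$ is also almost distributive, so the same lemma gives a morphism $L_{r-1-p}\to M^*$ whose image contains~$\psi$. By Lemma~\ref{l:L}(ii), its transpose is a morphism $\eta:M\to L_p$. We have $\eta(y)\ne0$, because $\psi(y)\ne0$. Thus $\eta\xi$ is a nonzero endomorphism of~$L_p$. It is invertible by Lemma~\ref{l:L}(i), so $L_p$ is a direct summand of~$M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:quad}]
Koszul algebras satisfy the master identity by Theorem~\ref{t:main}. Suppose that $\CB$ is not Koszul, and let $n$ be as in the statement. Deleting $R_j$ from $\bV_\ell$ leaves the subspaces of $\bV_j$ and of $\bV_{\ell-j}$, acting in different tensor factors. If these two configurations are distributive, the tensor product of their adapted bases is again adapted. By~\eqref{e:PP} and induction on~$\ell$, we see that $\bV_\ell$ is distributive for $\ell<n$, and that $\bV_n$ is almost distributive. Lemma~\ref{l:class} now gives
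$$\bV_n\,\cong\,M_0\,\oplus\,\bigoplus_{p=1}^{n-3}U_p\otimes L_p\,,$$
where $M_0$ is distributive, so that $K(M_0)$ is exact.

By Lemma~\ref{l:L}(iii), we have $H_{p+1}\cong U_p$ and $\chi(L_p)=(-1)^{p+1}$, and the remaining $H_a$ vanish. The algebra $Z_n$ contains $\bigoplus_p\End(U_p)$, so the nonzero $H_a$ are simple and pairwise non-isomorphic. The coefficient of $t^\ell$ in $D_AG_A$ is the alternating trace of $A$ on $K(\bV_\ell)$, and hence on its homology. This gives the stated expansion. Finally, some $U_p$ is nonzero, so $\CI_n$ contains a configuration with $\chi=\pm1$. By Theorem~\ref{t:main}, the coefficient of $t^n$ is nonzero for the universal matrix.
\end{proof}

\section{Final remarks}\label{s:final}

\subsection{}
The equivalence in Theorem~\ref{t:quad} holds over any field. The proofs of Lemmas~\ref{l:L}--\ref{l:class} do not depend on the field, and the projection onto one copy of $L_p$ has alternating trace~$\pm1$. Note also that if the master identity fails in degree~$n$, then it fails over the finite-dimensional algebra $\CC/\CC_{>n}$. So it is enough to test~\eqref{e:master} on matrices whose entries are themselves complex matrices.

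\subsection{}
Lemma~\ref{l:class} was suggested by Goto's theorem~\cite{G}, which says that maximal Buchsbaum modules over a regular local ring are direct sums of syzygy modules of the residue field. The configurations $L_p$ play the role of these syzygies. The closest earlier statement that we know for subspaces is the criterion~\eqref{e:PP}. A different characterization of Koszul algebras, by the exactness of a family of sequences of ribbon Schur functors, is due to VandeBogert~\cite{V}. Theorem~\ref{t:quad} assumes no exactness, only an identity between traces.

\subsection{}
For distributive algebras, the representations of Manin's bialgebra are described in~\cite{KV}. The first example shows that this description does not cover all $k$-Koszul algebras. We have no classification of the configurations which can occur in~\eqref{e:main} for $k\ge3$. In particular, we do not know whether $4k+1$ is the smallest degree in which an algebra satisfying the master identity can fail to be $k$-Koszul.

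\subsection{}
Our proofs are algebraic. The problem, posed in~\cite{EP}, of finding a combinatorial proof of the identity for $\CB_{m,k}$ is not addressed here.

\begin{thebibliography}{GLZ}

\bibitem[B]{B} R.~Berger, Koszulity for nonquadratic algebras, \emph{J. Algebra} \textbf{239} (2001), 705--734.

\bibitem[CF]{CF} P.~Cartier and D.~Foata, \emph{Probl\`emes combinatoires de commutation et r\'earrangements}, Lecture Notes in Math.~\textbf{85}, Springer, 1969.

\bibitem[EP]{EP} P.~Etingof and I.~Pak, An algebraic extension of the MacMahon Master Theorem, \emph{Proc. Amer. Math. Soc.} \textbf{136} (2008), 2279--2288.

\bibitem[GLZ]{GLZ} S.~Garoufalidis, T.~T.~Q.~L\^e and D.~Zeilberger, The quantum MacMahon Master Theorem, \emph{Proc. Natl. Acad. Sci. USA} \textbf{103} (2006), 13928--13931.

\bibitem[G]{G} S.~Goto, Maximal Buchsbaum modules over regular local rings and a structure theorem for generalized Cohen--Macaulay modules, \emph{Adv. Stud. Pure Math.} \textbf{11} (1987), 39--64.

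\bibitem[HKL]{HKL} P.~H.~Hai, B.~Kriegk and M.~Lorenz, $N$-homogeneous superalgebras, \emph{J. Noncommut. Geom.} \textbf{2} (2008), 1--51.

\bibitem[HL]{HL} P.~H.~Hai and M.~Lorenz, Koszul algebras and the quantum MacMahon Master Theorem, \emph{Bull. London Math. Soc.} \textbf{39} (2007), 667--676.

\bibitem[KP]{KP} M.~Konvalinka and I.~Pak, Non-commutative extensions of the MacMahon Master Theorem, \emph{Adv. Math.} \textbf{216} (2007), 29--61.

\bibitem[KV]{KV} B.~Kriegk and M.~Van den Bergh, Representations of non-commutative quantum groups, \emph{Proc. London Math. Soc.} \textbf{110} (2015), 57--82; arXiv:1004.4210.

\bibitem[MM]{MM} P.~A.~MacMahon, \emph{Combinatory Analysis}, Cambridge University Press, 1915--1916.

\bibitem[PP]{PP} A.~Polishchuk and L.~Positselski, \emph{Quadratic Algebras}, University Lecture Series~\textbf{37}, AMS, 2005.

\bibitem[P]{P} L.~Positselski, Relation between the Hilbert series of dual quadratic algebras does not imply Koszulity, \emph{Funct. Anal. Appl.} \textbf{29} (1995), 213--217.

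\bibitem[R]{R} J.-E.~Roos, On the characterisation of Koszul algebras. Four counter-examples, \emph{C.~R. Acad. Sci. Paris S\'er.~I} \textbf{321} (1995), 15--20.

\bibitem[V]{V} K.~VandeBogert, Ribbon Schur functors, arXiv:2302.14086.

\end{thebibliography}
\end{document}
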